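# On the equivalence of action and energy ground states of defocusing nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Zhao proved that the action and energy ground states of the trapped defocusing nonlinear Schrödinger equation are completely equivalent without rotation and conditionally equivalent with rotation. We give a short, self-contained proof of these results under the same assumptions. An energy ground state minimizes an action exactly when the minimal energy, viewed as a function of the mass, has a supporting line at its mass. Without rotation this function is convex, so neither a uniqueness theorem nor a study of the mass as a function of the frequency is needed. As a complement, we prove that the equivalence does fail in a rapidly rotating harmonic trap.

*Keywords:* defocusing nonlinear Schrödinger equation; action ground state; energy ground state; rotation; convexity.

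*AMS Subject Classification:* 35Q55, 35B38, 49N15

## 1. Introduction

A trapped Bose–Einstein condensate, observed in a rotating frame, is modelled by the rotating nonlinear Schrödinger equation
$$
i\partial_t\psi=-\tfrac12\Delta\psi+V(\mathbf x)\psi+\beta|\psi|^{p-1}\psi-\Omega L_z\psi,\qquad \mathbf x\in\mathbb R^d. \tag{1.1}
$$
Here $V$ is the trap, $\Omega$ is the speed of rotation and $L_z=i(x_2\partial_{x_1}-x_1\partial_{x_2})$. For $d=1$ the last term is absent and we set $\Omega=0$. We consider the defocusing case $\beta>0$. The mass and the energy are $M(\phi)=\|\phi\|_{L^2}^2$ and $E(\phi)=Q(\phi)+P(\phi)$, where
$$
Q(\phi)=\int_{\mathbb R^d}\Big(\tfrac12|\nabla\phi|^2+V|\phi|^2-\Omega\operatorname{Re}(\overline\phi L_z\phi)\Big)\mathrm d\mathbf x,\qquad P(\phi)=\frac{2\beta}{p+1}\|\phi\|_{L^{p+1}}^{p+1}.
$$

The ansatz $\psi=\mathrm e^{i\omega t}\phi(\mathbf x)$ leads to the stationary equation
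$$
-\tfrac12\Delta\phi+V\phi+\beta|\phi|^{p-1}\phi-\Omega L_z\phi+\omega\phi=0. \tag{1.2}
$$
Two notions of ground state are in use in the energy space $X$ defined in Section 2. The *action ground states*, which go back to Berestycki and Lions [3], have a prescribed frequency $\omega$:
$$
\mathcal A_\omega:=\operatorname{arg\,min}\{S_\omega(\phi):\ \phi\in X\setminus\{0\}\text{ solves (1.2)}\},\qquad S_\omega:=E+\omega M.
$$
The *energy ground states* have a prescribed mass $m$:
$$
\mathcal B_m:=\operatorname{arg\,min}\{E(\phi):\ \phi\in X,\ M(\phi)=m\}.
$$
The chemical potential of $\phi\ne0$ is $\mu(\phi):=\big(Q(\phi)+\beta\|\phi\|_{L^{p+1}}^{p+1}\big)/M(\phi)$.

The two notions were compared for focusing equations in Refs. [4, 8], and for defocusing equations on metric graphs in Ref. [5]. For (1.1), Liu, Yuan and Zhao [14] showed that the action ground states are the global minimizers of $S_\omega$. Building on this, Liu, Wang and Zhao [13] obtained the following results, all of which we reprove.

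- For $\Omega=0$ the equivalence is complete. Action ground states are energy ground states (Theorem 3.1), and conversely (Theorem 3.2).
- For $\Omega\neq0$ the set $\mathcal A_\omega$ is a union of sets $\mathcal B_m$ (Theorem 4.1). The masses at which the equivalence fails are characterized (Theorem 4.2), and at the other masses there is no duality gap (Theorem 4.3).

The asymptotic and numerical results of Ref. [13] concern other questions and are not revisited.

The substantial statements are Theorems 3.2 and 4.2, and the simplification lies there. In Ref. [13], Theorem 3.2 rests on existence and a priori bounds for action minimizers, and on uniqueness for both problems. The map from frequency to mass is then shown to be injective and continuous, its two limits are computed, and the intermediate value theorem is applied. Our proof of Theorem 3.2 has none of these steps and uses no compactness. We observe that the minimal energy is convex in the mass, and take a supporting line. For Theorem 4.2, Ref. [13] studies the one-sided derivatives of the minimal action and the one-sided continuity and limits of two extremal mass functions. We instead add two inequalities and use the connectedness of $\mathbb R$. The result of Ref. [14] is also proved below.

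The ingredients are classical, and our contribution is to notice that they suffice. The supporting line criterion is standard in Lagrange duality [15] and in the theory of equivalence of ensembles [6]. Legendre relations between ground state levels appear in Ref. [4] for focusing equations and in Ref. [9] for the Gross–Pitaevskii thermodynamic limit. Convexity in the density comes from Refs. [2, 12], and Ref. [13] uses it to prove uniqueness. That it gives convexity in the mass is recorded for the Hartree energy in Ref. [16, Lemma B.2].

Section 2 contains the preliminaries. Sections 3 and 4 treat the non-rotating and rotating cases. Section 5, on which the earlier proofs do not depend, gives a rigorous example of non-equivalence, a phenomenon for which Ref. [13] gives numerical evidence. Section 6 concludes.

## 2. Preliminary

### 2.1. Setup and assumption

Let $X$ be the space of complex-valued $\phi\in H^1(\mathbb R^d)$ with
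$$
\|\phi\|_X^2:=\int_{\mathbb R^d}\big(|\nabla\phi|^2+(1+V)|\phi|^2\big)\,\mathrm d\mathbf x<\infty.
$$
We regard it as a real Hilbert space and exclude the vacuous case $X=\{0\}$. Our hypotheses are those of Ref. [13].

**Assumption 2.1.** Let $\beta>0$ and $p>1$, with $p<\frac{d+2}{d-2}$ if $d\ge3$. Let $V\geq0$ and $V(\mathbf x)\to\infty$ as $|\mathbf x|\to\infty$. If $\Omega\ne0$, suppose also that $V(\mathbf x)-\frac{\gamma^2}{2}(x_1^2+x_2^2)\to\infty$ as $|\mathbf x|\to\infty$ for some $\gamma>|\Omega|$.

There are then constants $\theta\in[0,1)$ and $C_0\geq0$ such that, pointwise,
$$
|\Omega\,\overline\phi L_z\phi|\le\theta\big(\tfrac12|\nabla\phi|^2+V|\phi|^2\big)+C_0|\phi|^2. \tag{2.1}
$$
Indeed, for $\Omega\neq0$ put $\theta=|\Omega|/\gamma$ and $r^2=x_1^2+x_2^2$. The left side is at most $\theta\gamma r|\phi||\nabla\phi|\le\frac\theta2(|\nabla\phi|^2+\gamma^2r^2|\phi|^2)$, and $\frac12\gamma^2r^2-V$ is bounded above.

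Thus $Q$ is a continuous quadratic form on $X$, and $\lambda_0:=\inf_{M(\phi)=1}Q(\phi)$ is finite. By the Sobolev embedding $H^1\subset L^{p+1}$, the action is $C^1$ on $X$. Solutions of (1.2) are understood weakly, as critical points of $S_\omega$. Testing (1.2) with $\phi$ gives
$$
\phi\neq0\text{ solves (1.2)}\quad\Longrightarrow\quad\omega=-\mu(\phi)<-\lambda_0. \tag{2.2}
$$

### 2.2. Related minimization problems

For $m\geq0$ and $\omega\in\mathbb R$, define
$$
\mathcal E(m):=\inf_{M(\phi)=m}E(\phi),\qquad \mathcal G_\omega:=\operatorname*{arg\,min}_{\phi\in X}S_\omega(\phi).
$$
Note that $\lambda_0m\le\mathcal E(m)<\infty$. Since a global minimizer is a critical point,
$$
\mathcal G_\omega\setminus\{0\}\subset\mathcal A_\omega. \tag{2.3}
$$

**Lemma 2.2 (Supporting line).** *Let $\phi\in X$ and $m=M(\phi)$. Then $\phi\in\mathcal G_\omega$ if and only if $\phi\in\mathcal B_m$ and*
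$$
\mathcal E(s)+\omega s\ge\mathcal E(m)+\omega m\qquad\text{for all }s\ge0. \tag{2.4}
$$

*Proof.* We have
$$
S_\omega(\phi)\ \ge\ \mathcal E(m)+\omega m\ \ge\ \inf_{s\ge0}\big(\mathcal E(s)+\omega s\big)=\inf_XS_\omega .
$$
Equality in the first step means $\phi\in\mathcal B_m$, and equality in the second means (2.4). ∎

The next result is essentially due to Ref. [14]. It is not used for Theorem 3.2.

**Proposition 2.3 (Unconstrained minimization).** *For every $\omega\in\mathbb R$, the sublevel sets of $S_\omega$ are bounded in $X$, and every minimizing sequence has a subsequence converging in $X$ to an element of $\mathcal G_\omega$. Moreover, $\mathcal G_\omega=\mathcal A_\omega$ if $\omega<-\lambda_0$, and $\mathcal G_\omega=\{0\}$ otherwise.*

*Proof.* Let $c=(1-\theta)/2$. Choose a ball $B$ and a constant $K>0$ such that $cV+\omega-C_0+K\mathbf 1_B\ge c$ on $\mathbb R^d$. By (2.1),
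$$
q(\phi):=Q(\phi)+\omega M(\phi)+K\|\phi\|_{L^2(B)}^2\ge c\|\phi\|_X^2 .
$$
The function $\frac{2\beta}{p+1}t^{p+1}-Kt^2$ is bounded below for $t\ge0$, and $B$ has finite measure. Hence
$$
S_\omega(\phi)=q(\phi)+P(\phi)-K\|\phi\|_{L^2(B)}^2\ge c\|\phi\|_X^2-C,
$$
and the sublevel sets are bounded.

A minimizing sequence therefore has a subsequence $\phi_n\rightharpoonup\phi$ in $X$. Rellich's theorem gives $\phi_n\to\phi$ in $L^2(B)$, and weak lower semicontinuity of the $L^{p+1}$ norm gives $P(\phi)\le\liminf P(\phi_n)$. Since $\lim S_\omega(\phi_n)\le S_\omega(\phi)$, it follows that $\limsup q(\phi_n)\le q(\phi)$. But $q(\phi_n-\phi)=q(\phi_n)-q(\phi)+o(1)$, so $\phi_n\to\phi$ in $X$ and $\phi\in\mathcal G_\omega$.

If $\omega<-\lambda_0$, pick $v$ with $Q(v)+\omega M(v)<0$. Then $S_\omega(tv)<0$ for small $t>0$, so $0\notin\mathcal G_\omega$. The least action among nonzero solutions is thus $\min_XS_\omega$, and $\mathcal A_\omega=\mathcal G_\omega$. If $\omega\ge-\lambda_0$, then $\mathcal G_\omega=\{0\}$ by (2.2). ∎

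## 3. Non-rotating case

Throughout this section $\Omega=0$.

### 3.1. From action to energy ground states

**Theorem 3.1.** *If $\omega<-\lambda_0$ and $\phi\in\mathcal A_\omega$, then $\phi\in\mathcal B_m$ with $m=M(\phi)$.*

*Proof.* Proposition 2.3 gives $\phi\in\mathcal G_\omega$, and Lemma 2.2 applies. ∎

### 3.2. From energy to action ground states

**Theorem 3.2.** *If $m>0$ and $\phi\in\mathcal B_m$, then $\phi\in\mathcal A_\omega$ with $\omega=-\mu(\phi)<-\lambda_0$.*

One lemma is needed. It uses the textbook fact [11, Theorem 6.17] that a complex-valued $f\in H^1(\mathbb R^d)$ satisfies $|f|\in H^1(\mathbb R^d)$ and $|\nabla|f||\le|\nabla f|$ a.e.

**Lemma 3.3 (Convexity).** *The function $\mathcal E$ is convex on $[0,\infty)$.*

*Proof.* For $u,v\in X$ and $0<t<1$, let $w=\big|\sqrt t\,|u|+i\sqrt{1-t}\,|v|\big|$. Then
$$
w^2=t|u|^2+(1-t)|v|^2,\qquad|\nabla w|^2\le t|\nabla u|^2+(1-t)|\nabla v|^2 .
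$$
Thus $w\in X$. Since $\rho\mapsto\rho^{(p+1)/2}$ is convex,
$$
M(w)=tM(u)+(1-t)M(v),\qquad E(w)\le tE(u)+(1-t)E(v). \tag{3.1}
$$
Now take the infimum over $u$ and $v$ of prescribed masses. ∎

*Proof of Theorem 3.2.* The finite convex function $\mathcal E$ has a supporting line at the interior point $m$. That is, (2.4) holds for some $\omega\in\mathbb R$. Then $\phi\in\mathcal G_\omega$ by Lemma 2.2, so $\phi\in\mathcal A_\omega$ by (2.3). Finally, $\omega=-\mu(\phi)<-\lambda_0$ by (2.2). ∎

**Remark 3.4.** The correspondence is one-to-one. By strict convexity of $\rho^{(p+1)/2}$, the inequality in (3.1) is strict unless $|u|=|v|$ a.e. So for $\omega<-\lambda_0$, all minimizers of $S_\omega$ have the same modulus, and hence the same mass $m$. Lemma 2.2 and Proposition 2.3 then give $\mathcal A_\omega=\mathcal B_m$, and (2.2) recovers $\omega$ from any element of this set.

## 4. Rotating case

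We now allow any $\Omega$ satisfying Assumption 2.1.

### 4.1. Relation between the two ground states

For $\omega<-\lambda_0$, put $\mathcal N_\omega:=\{M(\phi):\phi\in\mathcal A_\omega\}$.

**Theorem 4.1 (Conditional equivalence).** *For every $\omega<-\lambda_0$,*
$$
\mathcal A_\omega=\bigcup_{m\in\mathcal N_\omega}\mathcal B_m .
$$
*In particular, every energy ground state with mass in $\mathcal N_\omega$ has chemical potential $-\omega$.*

*Proof.* By Proposition 2.3 and Lemma 2.2, $\mathcal A_\omega$ is the union of the sets $\mathcal B_m$ over all $m$ satisfying (2.4). The nonempty sets in this union are exactly those with $m\in\mathcal N_\omega$. The last claim is (2.2). ∎

By Proposition 2.3, $\mathcal N_\omega$ is a nonempty compact subset of $(0,\infty)$. Set $\mathcal I(\omega):=[\min\mathcal N_\omega,\max\mathcal N_\omega]$.

**Theorem 4.2 (Non-equivalence).** *Every $m>0$ lies in $\mathcal I(\omega)$ for exactly one $\omega<-\lambda_0$. If $m\in\mathcal N_\omega$, then $\mathcal B_m\subset\mathcal A_\omega$. If $m\in\mathcal I(\omega)\setminus\mathcal N_\omega$, then no element of $\mathcal B_m$ is an action ground state for any frequency.*

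*Proof.* We first show that the intervals are disjoint. Let $\omega_1<\omega_2<-\lambda_0$ and $\phi_j\in\mathcal A_{\omega_j}=\mathcal G_{\omega_j}$. By (2.2), $\phi_2\notin\mathcal G_{\omega_1}$. Adding
$$
S_{\omega_1}(\phi_1)<S_{\omega_1}(\phi_2)\qquad\text{and}\qquad S_{\omega_2}(\phi_2)\le S_{\omega_2}(\phi_1)
$$
gives $M(\phi_1)>M(\phi_2)$. Hence $\min\mathcal N_{\omega_1}>\max\mathcal N_{\omega_2}$.

Next fix $m>0$. Let $F_+$ (respectively $F_-$) be the set of $\omega\in\mathbb R$ for which $\mathcal G_\omega$ has an element of mass at least $m$ (respectively at most $m$). These two sets cover $\mathbb R$, and they have the following properties.

- *Both are nonempty.* We have $-\lambda_0\in F_-$, because $\mathcal G_{-\lambda_0}=\{0\}$. Fix $v$ with $M(v)=2m$. If $\omega\in F_-$ and $\omega<-\lambda_0$, then $(\lambda_0+\omega)m\le\min_X S_\omega\le E(v)+2\omega m$. So $F_-$ is bounded below, and $F_+\neq\emptyset$.
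- *Both are closed.* Let $\omega_n\to\omega$ and $\phi_n\in\mathcal G_{\omega_n}$. For large $n$ we have $S_{\omega-1}(\phi_n)\le S_{\omega_n}(\phi_n)\le0$, so $(\phi_n)$ is bounded. For every $v\in X$, therefore,
$$
S_\omega(\phi_n)=S_{\omega_n}(\phi_n)+o(1)\le S_{\omega_n}(v)+o(1)=S_\omega(v)+o(1).
$$
Thus $(\phi_n)$ is minimizing for $S_\omega$. By Proposition 2.3 a subsequence converges in $X$ to an element of $\mathcal G_\omega$, and the masses converge with it.

Since $\mathbb R$ is connected, there is some $\omega\in F_+\cap F_-$. Then $\mathcal G_\omega\ne\{0\}$, so $\omega<-\lambda_0$ and $m\in\mathcal I(\omega)$.

By disjointness and (2.2), an action ground state of mass $m$ can only have this frequency $\omega$. So none exists if $m\notin\mathcal N_\omega$. The case $m\in\mathcal N_\omega$ is Theorem 4.1. ∎

### 4.2. The dual problem

Define $\mathcal E^*(m):=\sup_{\omega<-\lambda_0}\big(\min_XS_\omega-\omega m\big)$.

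**Theorem 4.3.** *For all $m>0$ we have $\mathcal E^*(m)\le\mathcal E(m)$, with equality if $m\in\mathcal N_\omega$ for some $\omega<-\lambda_0$.*

*Proof.* The proof of Lemma 2.2 shows that $\min_XS_\omega\le\mathcal E(m)+\omega m$ for every $\omega$, with equality when $m\in\mathcal N_\omega$. ∎

## 5. An example of non-equivalence

By Lemma 2.2, a failure of the equivalence can be detected from three values of $\mathcal E$. We take $d=2$, $p=3$, $\beta=1$ and $V=\frac12|\mathbf x|^2$. For $|\Omega|<1$, energy ground states then exist for every mass [1].

**Theorem 5.1.** *Let $\Omega=1-\varepsilon$ with $0<\varepsilon\le1/4000$. No energy ground state of mass $m=8\pi\varepsilon$ is an action ground state.*

*Proof.* The form $Q$ is diagonal in the Laguerre basis of the harmonic oscillator, with eigenvalues $2n+|k|+1-k\Omega$ for integers $n\ge0$ and $k$. For $n=0$ and $k\ge0$ the eigenvalue is $1+k\varepsilon$, with eigenfunction
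$$
e_k=(\pi k!)^{-1/2}z^k\mathrm e^{-|z|^2/2},\qquad z=x_1+ix_2 .
$$
All other eigenvalues are at least $2$.

Direct integration gives $E(\sqrt s\,e_0)=s+\frac{s^2}{4\pi}$ and $E(\sqrt s\,e_1)=(1+\varepsilon)s+\frac{s^2}{8\pi}$. Using the first at $s=7\pi\varepsilon$ and the second at $s=9\pi\varepsilon$, we get
$$
\tfrac12\big(\mathcal E(7\pi\varepsilon)+\mathcal E(9\pi\varepsilon)\big)\le m+\big(16-\tfrac5{16}\big)\pi\varepsilon^2 . \tag{5.1}
$$

Now let $\phi\in X$ have mass $m$. Write $\phi=v+w$, where $v=\sum_{k\ge0}c_ke_k$ and $w$ is $L^2$-orthogonal to every $e_k$. Put $a=M(v)$, $b=M(w)=m-a$ and $\ell=\sum k|c_k|^2$. Then
$$
Q(\phi)\ge m+\varepsilon\ell+b.
$$
The convexity inequality $|v+w|^4\ge|v|^4-4|v|^3|w|$ and Lemma A.1 give
$$
P(\phi)\ge\tfrac12\|v\|_{L^4}^4-2\|v\|_{L^\infty}^2\sqrt{ab}\ge\frac{a^2}{4\pi}-\frac{a\ell}{8\pi}-\frac2\pi m^{3/2}b^{1/2}.
$$
Here $\frac{a\ell}{8\pi}\le\varepsilon\ell$ and $\frac{a^2}{4\pi}\ge\frac{m^2}{4\pi}-4\varepsilon b\ge\frac{m^2}{4\pi}-\frac b2$. Therefore
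$$
E(\phi)-m\ge\frac{m^2}{4\pi}+\frac b2-\frac2\pi m^{3/2}b^{1/2}\ge\frac{m^2}{4\pi}-\frac{2m^3}{\pi^2}=(16-1024\varepsilon)\pi\varepsilon^2 .
$$
Since $1024\varepsilon<\frac5{16}$, the value $\mathcal E(m)$ exceeds the average in (5.1). Hence (2.4) fails for every $\omega$, and by Lemma 2.2 no $\mathcal G_\omega$ contains a function of mass $m$. Every action ground state lies in some $\mathcal G_\omega$ by (2.2) and Proposition 2.3, which finishes the proof. ∎

## 6. Conclusion

The relation between the two kinds of ground states is governed by the single function $\mathcal E(m)$. Without rotation it is convex, and its supporting lines give the complete equivalence. With rotation, an energy ground state is an action ground state exactly when $\mathcal E$ has a supporting line at its mass. In a rapidly rotating harmonic trap, some masses admit no such line.

## Appendix A. A fact on the lowest Landau level

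The following lemma is used only in Section 5. Its $L^4$ bound is a form of Schwinte's Theorem 1.1 in Ref. [17], which sharpens a result of Ref. [7]. We prove it by the relative angular momentum argument known from the many-body problem (see Ref. [10]).

**Lemma A.1.** *Let $v=\sum_{k\ge0}c_ke_k$, $a=\sum|c_k|^2$ and $\ell=\sum k|c_k|^2<\infty$. Then*
$$
\|v\|_{L^\infty}^2\le\frac a\pi,\qquad 2\pi\|v\|_{L^4}^4\ge a^2-\frac{a\ell}2 .
$$

*Proof.* The first bound follows from $\sum|e_k|^2=1/\pi$ and the Cauchy–Schwarz inequality. It implies that the series for $v$ converges in $L^4$. So we may assume that $v=f(z)\mathrm e^{-|z|^2/2}$ with $f$ a polynomial. In $L^2(\mathbb C,\mathrm e^{-|z|^2})$ we have $\|f\|^2=a$ and $\|f'\|^2=\ell$. Expand
$$
v\Big(\frac{y+z}{\sqrt2}\Big)\,v\Big(\frac{y-z}{\sqrt2}\Big)=\sum_{j,k\ge0}b_{jk}\,e_j(y)e_k(z),\qquad y,z\in\mathbb C.
$$
The left side is even in $z$, so $b_{j1}=0$. Setting $z=0$ gives $\sum_j|b_{j0}|^2=2\pi\|v\|_{L^4}^4$. The change of variables is unitary, so $\sum|b_{jk}|^2=a^2$. Differentiating the polynomial factor with respect to $z$ gives, in the same way,
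$$
\sum k|b_{jk}|^2=\tfrac12\|f'\otimes f-f\otimes f'\|^2=a\ell-|\langle f',f\rangle|^2\le a\ell .
$$
Hence $a^2-2\pi\|v\|_{L^4}^4=\sum_{j\ge0,\,k\ge2}|b_{jk}|^2\le a\ell/2$. ∎

## References

1. W. Bao, H. Wang and P. A. Markowich, Ground, symmetric and central vortex states in rotating Bose–Einstein condensates, *Commun. Math. Sci.* **3** (2005) 57–88.
2. R. Benguria, H. Brezis and E. H. Lieb, The Thomas–Fermi–von Weizsäcker theory of atoms and molecules, *Commun. Math. Phys.* **79** (1981) 167–180.
3. H. Berestycki and P.-L. Lions, Nonlinear scalar field equations, I, *Arch. Ration. Mech. Anal.* **82** (1983) 313–345.
4. S. Dovetta, E. Serra and P. Tilli, Action versus energy ground states in nonlinear Schrödinger equations, *Math. Ann.* **385** (2023) 1545–1576.
5. É. Durand-Simonnet and B. Shakarov, Existence and stability of ground states for the defocusing nonlinear Schrödinger equation on quantum graphs, arXiv:2502.18014.
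6. R. S. Ellis, K. Haven and B. Turkington, Large deviation principles and complete equivalence and nonequivalence results for pure and mixed ensembles, *J. Stat. Phys.* **101** (2000) 999–1064.
7. P. Gérard, P. Germain and L. Thomann, On the cubic lowest Landau level equation, arXiv:1709.04276.
8. L. Jeanjean and S.-S. Lu, On global minimizers for a mass constrained problem, arXiv:2108.04142.
9. M. Lewin and P. T. Nam, Positive-density ground states of the Gross–Pitaevskii equation, arXiv:2310.03495.
10. M. Lewin and R. Seiringer, Strongly correlated phases in rapidly rotating Bose gases, *J. Stat. Phys.* **137** (2009) 1040–1062.
11. E. H. Lieb and M. Loss, *Analysis*, 2nd edn. (Amer. Math. Soc., 2001).
12. E. H. Lieb, R. Seiringer and J. Yngvason, Bosons in a trap: A rigorous derivation of the Gross–Pitaevskii energy functional, *Phys. Rev. A* **61** (2000) 043602.
13. W. Liu, C. Wang and X. Zhao, On action ground states of defocusing nonlinear Schrödinger equations, arXiv:2311.02890.
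14. W. Liu, Y. Yuan and X. Zhao, Computing the action ground state for the rotating nonlinear Schrödinger equation, arXiv:2203.06383.
15. R. T. Rockafellar, *Convex Analysis* (Princeton Univ. Press, 1970).
16. N. Rougerie and D. Spehner, Interacting bosons in a double-well potential: localization regime, arXiv:1612.05758.
17. V. Schwinte, An optimal minimization problem in the lowest Landau level and related questions, arXiv:2303.03902.
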